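\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\S{\Sigma}
\def\sgn{\Sigma_{g,n}}
\def\hgn{\mathcal{H}_{g,n}}
\def\ihgn{\mathcal{IH}_{g,n}}
\def\mgn{\mathcal{M}_{g,n}}
\def\lk{\operatorname{lk}}
\def\ord{\operatorname{ord}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}

\begin{document}

\title{Threefold covers and the cobordism group of homology cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha, Friedl and Kim used Reidemeister torsion to show that the homology
cobordism group of homology cylinders over a surface with positive first
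Betti number retracts onto $(\Z/2)^\infty$, and that it maps onto
$\Z^\infty$ when the surface has at least two boundary components. We
give an elementary proof whose invariants are read off from finite
abelian groups, namely the relative homology groups of threefold cyclic
covers. The argument applies in the smooth and topological categories,
and also to the Torelli subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Let $\S=\sgn$ be a compact connected oriented surface with genus $g$ and
$n$ boundary circles. Its mapping class group $\mgn$ is finitely
generated, and for $g\ge3$ it is perfect. Goussarov \cite{Go99} and
Habiro \cite{Ha00} generalized mapping classes to \emph{homology
cylinders}, which are cobordisms from $\S$ to itself with the homology of
a product. Garoufalidis and Levine \cite{GL05,Le01} formed the group
$\hgn$ of homology cylinders modulo homology cobordism. This group has a
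smooth and a topological version, and everything below holds for both.

Cha, Friedl and Kim discovered that $\hgn$, unlike $\mgn$, has very large
abelian quotients. Their main results are the following
\cite[Theorems 1.2 and 1.3]{CFK11}.

\begin{theorem}\label{thm:A}
Suppose $b_1(\sgn)>0$. Then $\hgn$ admits a split epimorphism onto
$(\Z/2)^\infty$. Hence $(\Z/2)^\infty$ is a direct summand of its
abelianization.
\end{theorem}

\begin{theorem}\label{thm:B}
Suppose $n>1$. Then $\hgn$ admits an epimorphism onto $\Z^\infty$, and
$(\Z/2)^\infty\oplus\Z^\infty$ is a direct summand of its abelianization.
\end{theorem}

The proof in \cite{CFK11} uses Sakasai's torsion invariant \cite{Sa08},
which takes values in the fraction field of $\Z[H_1(\S)]$. It needs the
gluing and duality theorems for Reidemeister torsion, the latter for
topological $4$--manifolds. The torsion is only a crossed homomorphism,
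so one must then factor polynomials in several variables and distinguish
the orbits of their irreducible factors under a group of automorphisms.
Sakasai \cite{Sa11} later studied the question using the determinant of
the Magnus representation. This detects $\Z^\infty$ in the Torelli
subgroup of $\mathcal H_{g,1}$ for $g\ge2$, but the homomorphism that it
yields on the whole group is trivial.

In this paper we prove both theorems with ordinary homology. For a prime
$p\equiv2\pmod3$, the homomorphism behind Theorem~\ref{thm:A} is
\[
\Psi_p(M)=\sum_{\widetilde M}\tfrac12\ord_p
\bigl|H_1(\widetilde M,\widetilde\S_+)\bigr| \pmod 2 .
\]
Here $\widetilde M$ runs over the connected threefold cyclic covers of
$M$, $\widetilde\S_+$ is the preimage of one end of $M$, and $\ord_p$
denotes the exponent of $p$ in an integer. Additivity is the exact
sequence of a triple, and cobordism invariance is Poincar\'e duality. The
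sum is over all covers, so no action of automorphisms has to be
considered. Primes $p\equiv1\pmod3$ give $\Z$--valued homomorphisms by the
same argument. The examples are surgeries on links in $\S\times I$, and
evaluating the invariants comes down to two circulant determinants.
Euclid's argument for the infinitude of primes then replaces the
irreducibility and orbit computations.

Theorem~\ref{thm:A} is proved from scratch. So is Theorem~\ref{thm:B},
except when $\S$ is an annulus. That case is classical knot concordance,
and for it we quote Levine's theorem, as \cite{CFK11} does. We do not
recover the finer information carried by the torsion itself.

Several of the ideas are borrowed. The overall plan, including the use of
involutions supported near a simple closed curve and of asymmetry at the
boundary, is that of \cite{CFK11}. Lemma~\ref{lem:finite} is standard
Smith theory, and Proposition~\ref{prop:cob} adapts the duality arguments
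of Fox--Milnor \cite{FM66} and Casson--Gordon \cite{CG86}. Cha
\cite{Ch10} detected $2$--torsion using prime power covers and
intersection forms, and Song \cite{So16} used such invariants to define
homomorphisms on subgroups of $\hgn$. Our involutions are built by
Levine's crossing change method \cite{Le65}. They are close relatives of
the amphicheiral knots of Hartley--Kawauchi \cite{HK79} and Boyle--Chen
\cite{BC24}; see Remark~\ref{rem:knots}. Surgeries on knots lying over
immersed curves, as in Section~\ref{sec:eight}, were studied by Kuno and
Massuyeau \cite{KM21}. Our contribution is to show that threefold covers,
evaluated on these two families, suffice for the full theorems.

Section~\ref{sec:def} fixes notation. The invariants are defined in
Section~\ref{sec:inv} and computed in Section~\ref{sec:ex}, and the
theorems are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:tor}
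treats the Torelli subgroup. Homology has integer coefficients unless
others are shown. We write $I=[-1,1]$ and $b=b_1(\S)$, and the exponent
$\infty$ denotes a countably infinite direct sum.

\section{Homology cylinders and homology cobordism}\label{sec:def}

A \emph{homology cylinder} over $\S$ is a compact oriented $3$--manifold
$M$ with embeddings $i_\pm\colon\S\to\partial M$ that induce isomorphisms
$H_*(\S)\to H_*(M)$. The map $i_+$ preserves orientation, $i_-$ reverses
it, and the two agree on $\partial\S$. Their images $\S_\pm$ cover
$\partial M$ and meet only in the image of $\partial\S$. The product
$M\cdot N$ is formed by gluing $\S_-\subset M$ to $\S_+\subset N$ by the
markings. The unit is $\S\times I$, with $\S_+$ at the bottom and the
intervals in $\partial\S\times I$ collapsed. Changing its marking $i_-$
by a mapping class gives a \emph{mapping cylinder}.

A \emph{homology cobordism} from $M$ to $N$ is a compact oriented
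$4$--manifold $W$, smooth or topological, with $H_*(W,M)=H_*(W,N)=0$,
whose boundary is the union of $M$ and $-N$ glued by the markings. The
homology cobordism classes form the group $\hgn$, in which the inverse of
$(M,i_+,i_-)$ is $(-M,i_-,i_+)$ \cite{Le01}.

\section{Invariants from threefold covers}\label{sec:inv}

\subsection{Homology of the covers}

Call a pair $(X,Y)$ of compact manifolds \emph{acyclic} if $H_*(X,Y)=0$.
A class $\chi\in H^1(X;\Z/3)$ determines a threefold cover $X_\chi\to X$
with a preferred deck transformation $T$. Let $Y_\chi$ be the preimage of
$Y$. Replacing $\chi$ by $-\chi$ only replaces $T$ by $T^{-1}$.

\begin{lemma}\label{lem:finite}
If $(X,Y)$ is acyclic, then each $H_i(X_\chi,Y_\chi)$ is finite and is
annihilated by $1+T+T^2$.
\end{lemma}

\begin{proof}
The singular chain complex $C=C_*(X_\chi,Y_\chi;\F_3)$ is free over
$\F_3[T]/(T^3-1)=\F_3[T]/(T-1)^3$. The filtration
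$C\supset(T-1)C\supset(T-1)^2C\supset0$ therefore has three quotients
isomorphic to the acyclic complex $C_*(X,Y;\F_3)$. So $C$ is acyclic. The
integral homology groups are finitely generated, and hence finite. The
map $1+T+T^2$ is projection followed by transfer, so it factors through
$H_i(X,Y)=0$.
\end{proof}

By a \emph{module} we mean a finite abelian group $A$ with an
endomorphism $T$ such that $1+T+T^2=0$. Its \emph{dual} is
$A^*=\Hom(A,\Q/\Z)$, with $Tf=f\circ T^{-1}$. For each prime $p\ne3$ we
define a quantity $w_p(A)$.

\begin{enumerate}
\item Let $p\equiv2\pmod3$. An element fixed by $T$ is killed by $3$, so
the nonzero elements of the $p$--primary part of $A$ fall into orbits of
size three. The order of this part is thus $1$ modulo $3$, so it is an
even power of $p$. Set
\[
w_p(A)=\tfrac12\ord_p|A|\in\Z/2 .
\]
\item Let $p\equiv1\pmod3$, and fix $r\in(\Z/p)^\times$ of order three.
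Let $m_\pm$ be the number of composition factors of $A$ that are
isomorphic to $\Z/p$ with $T$ acting as $r^{\pm1}$. Set
\[
w_p(A)=m_+-m_-\in\Z .
\]
\end{enumerate}
In both cases $w_p$ is additive on short exact sequences, and
\begin{equation}\label{eq:dual}
w_p(A^*)=-w_p(A).
\end{equation}
Indeed, dualizing preserves the order and exchanges $m_+$ with $m_-$.

For an acyclic pair put
\[
w_p(X,Y;\chi)=\sum_i(-1)^{i+1}\,w_p\bigl(H_i(X_\chi,Y_\chi)\bigr).
\]
We use the same letter for $\chi$ and its restrictions. If $(X,Y)$ and
$(Y,Z)$ are acyclic, the exact sequence of the triple gives
\begin{equation}\label{eq:triple}
w_p(X,Z;\chi)=w_p(X,Y;\chi)+w_p(Y,Z;\chi).
\end{equation}
For a homology cylinder $M$ we abbreviate $w_p(M,\S_+;\chi)$ to
$w_p(M,\chi)$.

\subsection{Products and homology cobordisms}

\begin{proposition}\label{prop:cob}
Let $M$ and $N$ be homology cylinders over $\S$.
\begin{enumerate}
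\item If $\chi\in H^1(M\cdot N;\Z/3)$, then
$w_p(M\cdot N,\chi)=w_p(M,\chi)+w_p(N,\chi)$.
\item If $W$ is a homology cobordism from $M$ to $N$ and
$\chi\in H^1(W;\Z/3)$, then $w_p(M,\chi)=w_p(N,\chi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply \eqref{eq:triple} to $(M\cdot N,M,\S_+)$ and use excision.

For (2), all the groups below are finite, so Poincar\'e--Lefschetz
duality and universal coefficients give
\[
H_i(W_\chi,M_\chi)\cong H^{4-i}(W_\chi,N_\chi)
\cong\Ext\bigl(H_{3-i}(W_\chi,N_\chi),\Z\bigr)
\cong H_{3-i}(W_\chi,N_\chi)^*.
\]
Since $T$ preserves the fundamental class, the first isomorphism carries
$T_*$ to $(T^*)^{-1}$. So the composite is an isomorphism of modules. The
sign in \eqref{eq:dual} cancels the change of parity from $i$ to $3-i$,
and we get $w_p(W,M;\chi)=w_p(W,N;\chi)$. By \eqref{eq:triple},
\[
w_p(M,\chi)+w_p(W,M;\chi)=w_p(W,\S_+;\chi)=w_p(N,\chi)+w_p(W,N;\chi),
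\]
and (2) follows.
\end{proof}

Now we sum over classes $\chi\in H^1(M;\Z/3)$. For $p\equiv2\pmod3$ we
have $w_p(M,\chi)=w_p(M,-\chi)$, and we set
\[
\Psi_p(M)=\sum_{\{\chi,-\chi\},\ \chi\ne0}w_p(M,\chi)\in\Z/2 .
\]
If $n>1$, fix an oriented boundary circle $\partial_1$ of $\S$, and for
$p\equiv1\pmod3$ set
\[
\Theta_p(M)=\sum_{\chi(\partial_1)=1}w_p(M,\chi)\in\Z .
\]
For a given $M$, only finitely many primes give nonzero values.

\begin{corollary}\label{cor:hom}
These formulas define homomorphisms
\[
\Psi=(\Psi_p)\colon\hgn\to\bigoplus_{p\equiv2\,(3)}\Z/2,
\qquad
\Theta=(\Theta_p)\colon\hgn\to\bigoplus_{p\equiv1\,(3)}\Z,
\]
the second when $n>1$. Both vanish on mapping cylinders.
\end{corollary}

\begin{proof}
Restriction from $M\cdot N$, or from $W$, to either of $M$ and $N$ is an
isomorphism on $H^1(-;\Z/3)$. It preserves the value on $\partial_1$,
because all the markings agree on $\partial\S$. So we may sum the
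identities of Proposition~\ref{prop:cob}. A mapping cylinder deformation
retracts to $\S_+$, so all its relative homology groups vanish.
\end{proof}

\section{Constructions and computation}\label{sec:ex}

From now on we identify $H^1(M;\Z/3)$ with $H^1(\S;\Z/3)$ by $i_+$.

\subsection{Surgery in a thickened surface}

Let $F$ be a compact oriented surface and $F_+=F\times\{-1\}$. For
disjoint oriented curves $\delta,\delta'$ in $F\times I$, let
$\lk(\delta,\delta')$ be the signed number of crossings at which $\delta$
passes over $\delta'$. When the curves lie over a disk in $F$, this is
the usual symmetric linking number.

Let $L=L_1\cup\dots\cup L_m$ be an oriented link in the interior of
$F\times I$, with meridians $\mu_j$ and oriented surgery slopes
$\gamma_j$. Let $M(L)$ be the result of Dehn surgery, and let $B$ be the
matrix $\bigl(\lk(\gamma_i,L_j)\bigr)$.

\begin{lemma}\label{lem:surgery}
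The group $H_1(M(L),F_+)$ has generators $\mu_j$ and relations
$\sum_jB_{ij}\mu_j=0$. If $\det B\ne0$, it has order $|\det B|$ and all
other groups $H_*(M(L),F_+)$ vanish.
\end{lemma}

\begin{proof}
Let $E$ be the exterior of $L$. By excision,
$H_*(E,F_+)\cong H_{*+1}(F\times I,E)$ is free on the meridians in degree
one, free on the boundary tori in degree two, and zero otherwise. Pushing
a curve $\delta\subset E$ straight down to a curve $\delta_+\subset F_+$
shows that
\begin{equation}\label{eq:push}
[\delta]=[\delta_+]+\sum_j\lk(\delta,L_j)\,\mu_j\quad\text{in }H_1(E).
\end{equation}
Each filling attaches a $2$--cell along $\gamma_i$ and a $3$--cell that
kills the corresponding torus. So $H_*(M(L),F_+)$ is the homology of the
complex $\Z^m\to\Z^m$, in degrees two and one, given by $B$.
\end{proof}

Suppose $F=\S$ and $\det B=\pm1$. Then $H_*(M(L),\S_+)=0$, and
$H_*(M(L),\S_-)=0$ by duality, so $M(L)$ is a homology cylinder. Suppose
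also that $\chi\in H^1(\S;\Z/3)$ vanishes on the projection of every
$\gamma_i$. Then the pullback of $\chi$ to $E$ extends over $M(L)$. Hence
$M(L)_\chi$ is surgery on the preimage of $L$ in $\S_\chi\times I$, along
lifts of the $\gamma_i$, and Lemma~\ref{lem:surgery} computes its
relative homology too.

\subsection{Commuting involutions}\label{sec:invol}

Assume $b>0$. Choose a simple closed curve $c$ in the interior of $\S$
that is nonzero in $H_1(\S;\Z/3)$, and identify a neighborhood of it with
$(\R/4\Z)\times I$. Above this annulus lies the solid torus
$V=(\R/4\Z)\times I^2$. On its universal cover $U=\R\times I^2$ consider
the glide reflection
\[
s(x,y,z)=(x+1,y,-z),
\]
where $z$ is the vertical coordinate. Thus $V=U/\langle s^4\rangle$.

Fix an odd integer $a>0$. There is an oriented knot $J$ in the interior
of $U$ whose translates $J_i=s^iJ$ are pairwise disjoint and satisfy
\[
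\lk(J_0,J_1)=\lk(J_0,J_3)=a,\qquad
\lk(J_0,J_j)=0\quad\text{for all other }j>0 .
\]
To construct it, begin with a small unknot. Given $j>0$, push a thin
finger out of $J_0$ and clasp it with $J_j$, making the same move on all
translates at once. This is one crossing change of the image knot in
$U/\langle s\rangle$, and the clasp can be given either sign. It changes
$\lk(J_0,J_j)$ by $\pm1$, and it leaves $\lk(J_0,J_l)$ unchanged for all
other $l>0$. Making $a$ such moves for $j=1$ and $a$ for $j=3$ gives $J$.

Let $\gamma$ be the longitude of $J$ with $\lk(\gamma,J)=1$, and give
$J_i$ the slope $\gamma_i=s^i\gamma$. Since $s$ reverses orientation, it
changes the sign of linking numbers. In particular
$\lk(J_0,J_{-j})=(-1)^j\lk(J_0,J_j)$, and for every $i$ we have
\[
(-1)^i\sum_j\lk(\gamma_i,J_{i+j})\,t^j
=1+a(t+t^3-t^{-1}-t^{-3})=:f(t).
\]
For even $m$, the $J_i$ project to an $m$--component link in
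$U/\langle s^m\rangle$. After the signs of alternate rows are changed,
its matrix $B_m$ is $f(P)$, where $P$ is the $m\times m$ cyclic
permutation matrix. So $|\det B_m|=\prod_{\zeta^m=1}|f(\zeta)|$. Now
\[
f(t)=1+a(t-t^{-1})(t+t^{-1})^2
\]
equals $1$ at each fourth root of unity. At the other eight twelfth roots
of unity it takes each of the values $1\pm a\sqrt{-3}$ and
$1\pm3a\sqrt{-1}$ twice. Therefore
\begin{equation}\label{eq:det}
|\det B_4|=1,\qquad|\det B_{12}|=D_a^2,\qquad
\text{where }D_a=(1+3a^2)(1+9a^2).
\end{equation}
Let $M_a$ be the result of surgery on the four--component link in
$V\subset\S\times I$. By \eqref{eq:det} it is a homology cylinder.

\begin{proposition}\label{prop:invol}
The classes of the $M_a$ in $\hgn$ commute and satisfy $M_a^2=1$. For
each prime $p\equiv2\pmod3$ we have $\Psi_p(M_a)=\ord_pD_a$ modulo $2$.
\end{proposition}

\begin{proof}
The product $M_a\cdot M_{a'}$ is surgery on two links in
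$V=(\R/4\Z)\times I^2$ that lie over disjoint disks in $I^2$. Shrinking
the disks and sliding them past one another gives an isotopy to the link
for $M_{a'}\cdot M_a$.

The inverse of $M_a$ is surgery on the image of its link and slopes under
the reflection $z\mapsto-z$ of $\S\times I$. By $s$--invariance, this
image is the original link, with its slopes, rotated a quarter turn
around $V$. Rotation is an isotopy, so $M_a^{-1}=M_a$.

The slopes are null-homotopic in $V$, so every $\chi$ vanishes on them.
If $\chi(c)=0$, the link lifts to three copies of itself lying over
disjoint annuli. Its matrix is unimodular, so $w_p(M_a,\chi)=0$. If
$\chi(c)\ne0$, the preimage of $V$ is $U/\langle s^{12}\rangle$ and the
matrix is $B_{12}$. By Lemma~\ref{lem:surgery} and \eqref{eq:det},
$w_p(M_a,\chi)=\ord_pD_a$ modulo $2$. The number of pairs
$\{\chi,-\chi\}$ with $\chi(c)\ne0$ is $3^{b-1}$, which is odd.
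\end{proof}

\begin{remark}\label{rem:knots}
This remark is not needed for the proofs. The amphicheiral knots used in
\cite{CFK11} are invisible to $\Psi$. At a primitive cube root of unity
their Alexander polynomials have absolute value $1+3a^2$, a norm from
$\Q(\sqrt{-3})$, in which primes $p\equiv2\pmod3$ have even exponent. Our
symmetry of order four supplies the extra factor $1+9a^2$. In the
language of \cite{BC24}, $f$ is the half-Conway polynomial $1+az(z^2+4)$,
with $z=t-t^{-1}$, of a strongly negative amphicheiral knot of
determinant one. The surgered $V$ is the double cover of its exterior.
\end{remark}

\subsection{A knot with one crossing}\label{sec:eight}

Let $\alpha$ and $\beta$ be disjoint oriented simple closed curves in the
interior of $\S$ that are linearly independent in $H_1(\S;\Z/3)$. Joining
them along an arc, we form a figure-eight curve with one double point and
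lobes $\alpha$ and $\beta$, reversing the orientation of $\beta$ if
necessary. Resolve the double point to a positive crossing. This gives a
knot $K\subset\S\times I$ with $[K]=[\alpha]+[\beta]$.

Let $\mu$ be its meridian and $\lambda$ its blackboard longitude, so that
$\lk(\mu,K)=\lk(\lambda,K)=1$. For a positive multiple $k$ of $3$, let
$N_k$ be the result of surgery along the slope
\[
\gamma=k\lambda+(1-k)\mu .
\]
Since $\lk(\gamma,K)=1$, this is a homology cylinder.

\begin{proposition}\label{prop:eight}
Let $p$ be a prime dividing $3k^2-3k+1$. Then $p\equiv1\pmod3$, and there
is an integer $e\ne0$ such that, for every $\chi$ with $\chi(\alpha)=1$,
\[
w_p(N_k,\chi)=
\begin{cases}e&\text{if }\chi(\beta)=-1,\\0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
Every $\chi$ vanishes on the projection of $\gamma$, because $3$ divides
$k$.

If $\chi(\beta)\ne-1$, then $\chi(K)\ne0$, and the preimage of $K$ is a
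single knot with three positive crossings. In terms of its meridian and
blackboard longitude the slope is
$(k/3)\tilde\lambda+(1-k)\tilde\mu$. Its linking number with the knot is
$k+(1-k)=1$, so the relative homology vanishes.

If $\chi(\beta)=-1$, the preimage has three components $T^iK_0$. The knot
$K_0$ has a single overcrossing, at which it passes over
$T^\epsilon K_0$. The exponent $\epsilon=\pm1$ is determined by the
values of $\chi$ on the two lobes, so it is the same for all such $\chi$.
By Lemma~\ref{lem:surgery} the first relative homology is
\[
A=\Z[T]/(T^3-1,\ kT^\epsilon+1-k).
\]
Its order is $k^3+(1-k)^3=3k^2-3k+1$, and the other groups vanish. This
order is prime to $k$, so $T^\epsilon$ acts on $A$ as the scalar
$(k-1)/k$. Modulo $p$ this scalar is a cube root of unity other than $1$.
Hence $p\equiv1\pmod3$, and exactly one of $m_+$ and $m_-$ is nonzero for
$A$. So $e=w_p(A)\ne0$.
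\end{proof}

\section{Epimorphisms onto $(\Z/2)^\infty$ and $\Z^\infty$}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:invol}, the subgroup $S\subset\hgn$ generated by
the $M_a$ is a vector space over $\Z/2$. We show that $\Psi(S)$ is
infinite.

Since $a$ is odd, $1+3a^2\equiv4$ and $1+9a^2\equiv2\pmod8$. So $D_a=8q$
with $q$ odd. As $D_a\equiv1\pmod3$, we have $q\equiv2\pmod3$. Some prime
$p\equiv2\pmod3$ therefore has odd exponent in $q$, and then
$\Psi_p(M_a)\ne0$. This prime is odd, and it does not divide $a$ because
$D_a\equiv1\pmod a$. Taking $a=1\cdot3\cdots(2m+1)$ forces $p>2m+1$. Thus
infinitely many $\Psi_p$ are nonzero on $S$, and
$\Psi(S)\cong(\Z/2)^\infty$.

Compose $\Psi$ with a linear projection of $\bigoplus_p\Z/2$ onto
$\Psi(S)$. The result is an epimorphism $\hgn\to\Psi(S)$, and any linear
section of $S\to\Psi(S)$ splits it.
\end{proof}

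\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose first that $\S$ is not an annulus. Then $b\ge2$, and
$[\partial_1]\ne0$ in $H_1(\S;\Z/3)$. Choose a simple closed curve
$\beta$ independent of $\partial_1$ in this group, and let $\alpha$ be a
parallel copy of $\partial_1$ disjoint from $\beta$. By
Proposition~\ref{prop:eight}, $\Theta_p(N_k)=3^{b-2}e\ne0$ for every
prime $p$ dividing $3k^2-3k+1$. If $k=m!$ with $m\ge3$, all these primes
exceed $m$. So the image of $\Theta$ is a subgroup of $\bigoplus_p\Z$
that is not finitely generated, and it is therefore isomorphic to
$\Z^\infty$.

For the annulus we use Levine's theorem \cite{Le69a,Le69b}. It states
that the group $\mathcal G$ of Seifert forms modulo metabolic forms is
isomorphic to $\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$, and that
each class comes from a knot in $S^3$. A homology cylinder over the
annulus is the exterior of a framed knot in a homology sphere, with
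meridian $\partial_1$, and products correspond to connected sums. Given a
homology cobordism to the unit, attach a $2$--handle along the unit,
which is a solid torus. The cocore is a slice disk for the knot in a
homology ball. The Seifert form is then metabolic by the argument of
\cite{Le69a}, which uses only duality and transversality (for the
topological category see \cite[Section~9.5]{FQ90}). So
$\mathcal H_{0,2}$ maps onto $\mathcal G$, and hence onto $\Z^\infty$.

Finally, by Theorem~\ref{thm:A} the abelianization has the form
$(\Z/2)^\infty\oplus G$. An epimorphism onto $\Z^\infty$ kills the first
summand, so it maps $G$ onto $\Z^\infty$. This map splits because
$\Z^\infty$ is free abelian.
\end{proof}

\begin{remark}
All the homomorphisms used above vanish on mapping cylinders. (Over the
annulus, these correspond to framed unknots.) So both theorems also hold
for the quotient of $\hgn$ by the normal closure of $\mgn$.
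\end{remark}

\section{The Torelli subgroup}\label{sec:tor}

Let $\ihgn\subset\hgn$ consist of the classes for which $i_+$ and $i_-$
induce the same map on $H_1(\S)$. The same examples give the remaining
result announced in the abstract of \cite{CFK11}.

\begin{theorem}
If $b>0$, then $\ihgn$ admits a split epimorphism onto $(\Z/2)^\infty$.
If $g>1$ or $n>1$, then $\ihgn$ maps onto $\Z^\infty$, and
$(\Z/2)^\infty\oplus\Z^\infty$ is a direct summand of its abelianization.
\end{theorem}

\begin{proof}
For a curve $\delta\subset\S_-$, the number $\lk(\delta,L_j)$ in
\eqref{eq:push} is, up to a fixed sign, the intersection number of the
projections of $\delta$ and $L_j$. The link defining $M_a$ has
null-homotopic components, so $M_a\in\ihgn$. The proof of
Theorem~\ref{thm:A} now gives the first assertion.

For the annulus, $\mathcal{IH}_{0,2}=\mathcal H_{0,2}$. In the other
cases with $g>1$ or $n>1$, curves $\alpha,\beta$ as in
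Section~\ref{sec:eight} exist. Fix one $\chi$ with $\chi(\alpha)=1$ and
$\chi(\beta)=-1$. By Proposition~\ref{prop:cob}, each map
$M\mapsto w_p(M,\chi)$ is a homomorphism on $\ihgn$.

Applying \eqref{eq:push} to $\gamma$ gives $\mu=-k[K]$ in $H_1(N_k)$.
Applying it to curves in $\S_-$ then shows that $N_k$ acts on $H_1(\S)$
by $h\mapsto h\pm k(h\cdot[K])[K]$. This is also the action of
$(t_\alpha^2t_\beta^2t_\eta^{-1})^{\pm k}$. Here $t$ denotes a Dehn
twist, and $\eta$, of class $[\alpha]-[\beta]$, is the third boundary
curve of a pair of pants around the figure-eight. Changing $i_-$ by a
mapping class therefore puts $N_k$ in $\ihgn$, and it does not affect
$w_p(N_k,\chi)$. By Proposition~\ref{prop:eight} with $k=m!$, infinitely
many of the homomorphisms $w_p(-,\chi)$ with $p\equiv1\pmod3$ are
nonzero. We conclude as in the proof of Theorem~\ref{thm:B}.
\end{proof}

\end{document}
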